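\documentclass[11pt]{article}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsthm,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\oF}{\overline F}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\Large\rm
Lower limits for random walks stopped at arbitrary stopping times}

\begin{abstract}
Let $M_\tau$ be the maximum of a random walk with increment distribution $F$ up to a stopping time $\tau$, which may depend on the increments. We determine when $\E\tau$ is a limit point of $\P\{M_\tau>x\}/\oF(x)$; for non-negative increments this means that it is the lower limit. No regularity of $F$ is assumed. For each distribution of $\tau$ we find the critical tail of $F$, which is given by a Hardy transform of the quantile function of $\tau$. For heavy-tailed $F$, the property holds for all stopping times with finite mean if and only if the ascending ladder height has infinite mean. We also give a criterion for the ratio to converge.

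AMS classification: Primary 60G50, 60G40; secondary 60E05, 60F10

{\it Keywords:} Lower limit; Stopping time; Wald's identity; Heavy tail; Hardy operator; Ladder height
\end{abstract}

{\bf 1. Introduction.}
Consider a random walk $S_0=0$, $S_n=\xi_1+\ldots+\xi_n$, with running maximum $M_n=\max_{0\le k\le n}S_k$. The increments are independent copies of a real-valued random variable $\xi$ with distribution $F$, and the tail $\oF(x)=\P\{\xi>x\}$ is positive for every $x$. We call $\xi$ and $F$ {\it light-tailed} if $\E e^{s\xi}<\infty$ for some $s>0$, and {\it heavy-tailed} if there is no such $s$. We call $F$ {\it long-tailed} if $\oF(x+1)\sim\oF(x)$.

Throughout, $\tau$ is a stopping time with $0<\E\tau<\infty$. Any filtration $\{{\mathcal F}_n\}_{n\ge0}$ is allowed for which $\xi_n$ is ${\mathcal F}_n$-measurable and independent of ${\mathcal F}_{n-1}$. Counting variables independent of the walk are thus a special case. We ask when the following tail analogue of Wald's identity holds:
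\begin{equation}\label{L}
\liminf_{x\to\infty}\left|\frac{\P\{M_\tau>x\}}{\oF(x)}-\E\tau\right|=0.
\end{equation}
If $\xi\ge0$, then $M_\tau=S_\tau$ and the lower limit of the ratio is at least $\E\tau$, so that (\ref{L}) becomes
\begin{equation}\label{L+}
\liminf_{x\to\infty}\frac{\P\{S_\tau>x\}}{\oF(x)}=\E\tau.
\end{equation}
For any $F$, relation (\ref{L}) shows that $\E\tau$ is the only value to which the ratio can converge.

For $\tau$ independent of the walk, Rudin [\ref{Rudin}] proved (\ref{L+}) when $\E\xi^p=\infty$ and $\E\tau^p<\infty$ for an integer $p\ge1$. All heavy-tailed $F$ were covered by Foss and Korshunov [\ref{FK}] for $\tau=2$, and by Denisov, Foss and Korshunov [\ref{DFK1}] for light-tailed $\tau$. In [\ref{DFK2}], the starting point of the present work, the same authors needed only
\begin{equation}\label{indep}
\P\{c\tau>x\}=o(\oF(x))\quad\mbox{for some }c>\E\xi.
\end{equation}
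Summands of both signs, again with independent $\tau$, are considered in [\ref{YWC}]. For general stopping times, the known results concern the equivalence
\begin{equation}\label{W}
\P\{M_\tau>x\}\sim\E\tau\,\oF(x)\quad\mbox{as }x\to\infty,
\end{equation}
and they need a regular tail. See [\ref{GM}, \ref{BU}] for tails of power type and [\ref{FZ}, \ref{FPZ}, \ref{DFK3}] for the subclass ${\mathcal S}^*$ of subexponential distributions. To our knowledge, the lower limit problem has not been treated for stopping times that depend on the walk.

A positive sequence $b(n)$, $n\ge1$, will be called a {\it scale} of the walk if $b(n)/\sqrt n$ is non-decreasing and the variables $M_n/b(n)$ are tight. We put $b(0)=0$. A scale is {\it exact} if also $\liminf_n\P\{M_n>cb(n)\}>0$ for some $c>0$. Every walk has a scale. The scale $b(n)=n$ is exact if $0<\E\xi<\infty$, and $b(n)=\sqrt n$ is exact if $\E\xi=0$ and $\E\xi^2<\infty$. For $u,p\in(0,1]$ put
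$$
Q(u)=\min\{n\ge1:\P\{\tau>n\}\le u\},\qquad
\Psi(p)=\int_p^1 b(Q(u))\frac{du}{u}.
$$
Let $\zeta=\Psi(U)$, where $U$ is uniform on $(0,1)$. The function $\Psi$ is the image of $b\circ Q$ under the dual Hardy operator. It is continuous and strictly decreasing, $\Psi(0+)=\infty$, and $\P\{\zeta>\Psi(p)\}=p$. The main result is as follows.

\begin{Theorem}\label{main}
Let $b$ be a scale of the walk. If
\begin{equation}\label{H}
\liminf_{x\to\infty}\frac{\P\{c\zeta>x\}}{\oF(x)}=0
\quad\mbox{for every }c>0,
\end{equation}
then {\rm(\ref{L})} holds.
\end{Theorem}

Here is the reason why $\zeta$ appears. After a jump of probability $u$, a stopping rule can afford about $Q(u)$ further steps, and these raise the walk by about $b(Q(u))$. The gain is invisible only if $\oF$ is nearly constant over this distance. The tail of $\zeta$ is the one whose hazard rate is exactly the reciprocal of this distance. The next theorem shows that it is the critical tail, whatever the distribution of $\tau$.

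\begin{Theorem}\label{sharp}
Let $G$ be a distribution on $\{1,2,\ldots\}$ with finite mean and unbounded support. Let $b$ be an exact scale, and let $\zeta$ be defined by $G$ and $b$. Suppose that $\oF(x)=C\P\{C\zeta>x\}$ for some $C\ge1$ and all large $x$. Then there is a stopping time $\tau$ with distribution $G$ such that
\begin{equation}\label{fail}
\liminf_{x\to\infty}\frac{\P\{M_\tau>x\}}{\oF(x)}>\E\tau.
\end{equation}
\end{Theorem}

For $b(n)=n$ and for $b(n)=\sqrt n$, such walks exist for all $G$ and $C$, since $\E\zeta<\infty$ in the first case and $\E\zeta^2<\infty$ in the second (see Section 4). Every tail that violates (\ref{H}) eventually lies below one of the tails in Theorem \ref{sharp}. So, for these scales, (\ref{H}) is necessary and sufficient for (\ref{L}) to hold for all stopping times with distribution $G$ and all walks with scale $b$ whose tail is eventually at least $\oF$.

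If $\tau$ is bounded, then (\ref{H}) just says that $F$ is heavy-tailed. Two further special cases are worth stating.

\begin{Corollary}\label{moments}
Let $b$ be a scale. Let $\varphi\ge0$ be a non-decreasing function on $[0,\infty)$ with $\varphi(2x)\le C\varphi(x)$ for some $C$ and all $x$. If $\E\varphi(\xi^+)=\infty$ and $\E\varphi(b(\tau))<\infty$, then {\rm(\ref{L})} holds.
\end{Corollary}

Together with Theorem \ref{all}(i) below, this extends Rudin's theorem to all stopping times. For a walk with zero mean and finite variance, it is enough that $\E(\xi^+)^p=\infty$ and $\E\tau^{p/2}<\infty$.

\begin{Corollary}\label{weibull}
Let $b(n)=n^\gamma$ be an exact scale, $\kappa>0$ and $\beta=\kappa/(\kappa+\gamma)$. If $(\xi^+)^\beta$ is heavy-tailed, then {\rm(\ref{L})} holds for every stopping time such that $\tau^\kappa$ is light-tailed. If $F$ is heavy-tailed and $\ln\oF$ is eventually convex, then the converse is also true.
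\end{Corollary}

For light-tailed stopping times the critical tail is therefore $e^{-x^{1/2}}$ under a positive drift, and $e^{-x^{2/3}}$ under zero drift and finite variance. In particular, the theorems of [\ref{DFK1}, \ref{DFK2}] become false if independence is dropped. For the same reason, Theorem \ref{main} does not contain the sufficiency of (\ref{indep}) for independent $\tau$.

Next we find all the walks for which no condition on $\tau$ is needed. For $x>0$ put $K(x)=\E|\xi|\min(|\xi|,x)$.

\begin{Theorem}\label{all}
Let $F$ be heavy-tailed. Relation {\rm(\ref{L})} holds for every stopping time with finite mean if and only if one of the following is true:

{\rm(i)} $\E\xi^+=\infty$;

{\rm(ii)} $-\infty\le\E\xi<0$;

{\rm(iii)} $\E\xi=0$ and $\E\{\xi^2/K(\xi);\xi>0\}=\infty$.

\noindent
In the remaining cases, $\P\{M_\tau>x\}/\oF(x)\to\infty$ for some $\tau$ that has finite mean and is independent of the walk.
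\end{Theorem}

By a criterion of Chow [\ref{Chow}], the three cases together say that {\it the first ascending ladder height has infinite mean}, where this height is $+\infty$ if the walk never becomes positive. Case (ii) covers the largest waiting time in a busy cycle of a stable single-server queue with any heavy-tailed service times. There the walk is non-negative before $\tau$, so that $\E\tau$ is again the lower limit.

The same method gives a criterion for the equivalence (\ref{W}).

\begin{Theorem}\label{equiv}
Let $F$ be long-tailed, let $b$ be an exact scale, and let $G$ be a distribution on $\{1,2,\ldots\}$ with finite mean. If {\rm(\ref{W})} holds for every stopping time with distribution $G$, then there is a function $h\ge0$ such that
\begin{equation}\label{h}
\oF(x-h(x))\sim\oF(x)\quad\mbox{and}\quad \P\{b(\tau)>h(x)\}=o(\oF(x)).
\end{equation}
The converse is true provided $n\Gamma(b(n))\to0$ as $n\to\infty$, where
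$$
\Gamma(d)=\sup_x\frac{\P\{\xi_1>d,\ \xi_2>d,\ \xi_1+\xi_2>x\}}{\oF(x)}.
$$
\end{Theorem}

The condition on $\Gamma$ holds for regularly varying, lognormal and Weibull tails, both under a finite positive drift and under zero drift with finite variance. For $F\in{\mathcal S}^*$ with non-negative mean, the sufficiency of (\ref{h}) with $b(n)=n$ is due to Denisov, Foss and Korshunov [\ref{DFK3}]. Theorem \ref{equiv} shows that their condition is necessary when the drift is positive. At zero drift and finite variance it replaces $\tau$ by $\sqrt\tau$, and the resulting condition is also necessary.

Section 2 contains a lower and an upper bound for the tail of $M_\tau$. In Section 3 the upper bound is summed over a system of levels, which gives a general test for (\ref{L}). Theorems \ref{main}--\ref{equiv} are then proved in Sections 4--7, and the two corollaries at the ends of Sections 4 and 5.

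\medskip
{\bf 2. Bounds for the tail of a stopped maximum.}
Write $m(x)=\P\{M_\tau>x\}$. For $d>0$ put
$$
e(d)=\sum_{k\ge0}\P\Bigl\{\tau>k,\ \max_{i\le k}|S_i|\le d\Bigr\},
$$
so that $e(d)\uparrow\E\tau$ as $d\to\infty$. If $x\ge d$, then the events
\begin{equation}\label{Ak}
A_k=\Bigl\{\tau>k,\ \max_{i\le k}|S_i|\le d,\ \xi_{k+1}>x+d\Bigr\},\qquad k\ge0,
\end{equation}
are disjoint and contained in $\{M_\tau>x\}$. Hence
\begin{equation}\label{lower}
m(x)\ge e(d)\oF(x+d)\quad\mbox{for }x\ge d.
\end{equation}
If $S_k\ge0$ for all $k<\tau$, then $x+d$ may be replaced by $x$. In that case, and also when $F$ is long-tailed, we get $\liminf m(x)/\oF(x)\ge\E\tau$.

\begin{Lemma}\label{reduce}
Suppose that, for each $\eta>0$, there are arbitrarily large $d$ such that
$m(x)\le(\E\tau+\eta)\oF(x+2d)$ for some $x\ge d$. Then {\rm(\ref{L})} holds.
\end{Lemma}

\begin{proof}
Put $y=x+d$. By monotonicity, $m(y)\le m(x)\le(\E\tau+\eta)\oF(y)$. Using (\ref{lower}) at $y$, then the hypothesis, and then (\ref{lower}) at $x$, we obtain
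$$
m(y)\ge e(d)\oF(x+2d)\ge\frac{e(d)\,m(x)}{\E\tau+\eta}
\ge\frac{e(d)^2}{\E\tau+\eta}\oF(y).
$$
It remains to let $d\to\infty$ and $\eta\to0$.
\end{proof}

For $n\in\{1,2,\ldots,\infty\}$ define the occupation measure
$$
\nu_n(B)=\sum_{0\le k<n}\P\{\tau>k,\ S_k\in B\}.
$$
For finite $n$ we clearly have
\begin{equation}\label{occ}
\nu_n(v,\infty)\le n\,m(v).
\end{equation}
The next bound is of the good-$\lambda$ type introduced by Burkholder and Gundy [\ref{BG}]. It keeps track of the position from which a large jump is made.

\begin{Lemma}\label{basic}
Let $0<y<z<x$ and $n\in\{1,2,\ldots,\infty\}$. Then
$$
m(x)\le\P\{\tau>n\}+\P\{M_n>x-z\}\,m(y)+\E\tau\,\oF(y)
+\int_{(z-y,\,y]}\oF(z-v)\,\nu_n(dv),
$$
where the integral is zero if $z-y\ge y$.
\end{Lemma}

\begin{proof}
Let $\sigma=\min\{k:S_k>y\}$. On the event $\{M_\tau>x,\ \tau\le n\}$ we have $\sigma\le\tau\le n$.

If $S_\sigma\le z$, the walk must gain more than $x-z$ within $n$ steps after $\sigma$. The event $\{\sigma\le\tau\}$ belongs to ${\mathcal F}_\sigma$ and has probability $m(y)$. So the strong Markov property gives the second term.

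If $S_\sigma>z$, then $k=\sigma-1$ satisfies $k<\min(\tau,n)$, $S_k\le y$ and $\xi_{k+1}>z-S_k$. Since $\xi_{k+1}$ is independent of ${\mathcal F}_k$, this case has probability at most $\int_{(-\infty,y]}\oF(z-v)\nu_n(dv)$. For $v\le z-y$ the integrand is at most $\oF(y)$, and the total mass of $\nu_n$ is at most $\E\tau$.
\end{proof}

\medskip
{\bf 3. Summation over a system of levels.}
By a {\it system of levels} we mean a sequence $0=x_0<x_1<\ldots$ whose gaps $d_j=x_{j+1}-x_j$ are non-decreasing. Put
$$
r(j)=\max\{i:x_i\le d_j\}.
$$
This sequence is non-decreasing, and $r(j)\ge1$ because $x_1=d_0$. We will give the level $x_j$ the weight $\rho^j$. The idea of comparing tails through weights adapted to $F$ comes from [\ref{Rudin}, \ref{FK}, \ref{DFK1}, \ref{DFK2}]. There it is combined with the independence of $\tau$; here it is combined with Lemma \ref{basic}.

\begin{Lemma}\label{test}
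Suppose that, for all $\rho\in(1,2)$ and $\varepsilon\in(0,1/16)$, there exist a system of levels with $x_1\ge1/\varepsilon$, numbers $n_j\in\{1,2,\ldots,\infty\}$ and $\delta>0$, and an integer $J\ge1$ such that

{\rm(a)} $\P\{M_{n_j}>d_j\}\le\varepsilon$ for $j\ge1$;

{\rm(b)} $\delta\,\nu_{n_j}(x_i,x_{i+1}]\le\varepsilon\rho^{r(j)-1}m(x_i)$ for $1\le i<j$;

{\rm(c)} $m(x_1)+\oF(x_1)+\sum_{j=1}^J\rho^j\P\{\tau>n_j\}\le\varepsilon\delta$;

{\rm(d)} $\sum_{j=1}^J\rho^j\oF(x_j)\ge\delta$.

\noindent
Then {\rm(\ref{L})} holds.
\end{Lemma}

\begin{proof}
We may take $J$ to be the least integer satisfying (d). Put
$$
a_j=\rho^jm(x_j),\qquad f_j=\rho^j\oF(x_j),\qquad
A=\sum_{j=1}^Ja_j,\qquad B=\sum_{j=1}^Jf_j.
$$
By (c), $f_1\le2\varepsilon\delta<\delta$. Hence $J\ge2$ and $f_J\le\rho f_{J-1}<2\delta$, so that $\delta\le B\le3\delta$.

Apply Lemma \ref{basic} with $(y,z,x)=(x_j,x_{j+1},x_{j+2})$ and $n=n_j$. By (a),
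\begin{equation}\label{rec}
m(x_{j+2})\le\P\{\tau>n_j\}+\varepsilon m(x_j)+\E\tau\,\oF(x_j)+I_j,
\end{equation}
where $I_j=\int_{(d_j,x_j]}\oF(x_{j+1}-v)\nu_{n_j}(dv)$.

Let $r=r(j)$. The domain of integration is covered by the intervals $(x_i,x_{i+1}]$ with $r\le i\le j-1$. For such $i$ put $l=r+j-1-i$, so that $r\le l\le j-1$. The difference $x_j-x_{i+1}$ is a sum of $l-r$ consecutive gaps with indices greater than $r$, and so it is at least $x_l-x_r$. Hence, for $v\le x_{i+1}$,
$$
x_{j+1}-v\ge d_j+(x_j-x_{i+1})\ge x_r+(x_l-x_r)=x_l.
$$
Since $i+l=j+r-1$, condition (b) now gives
$$
\rho^jI_j\le\frac\varepsilon\delta
\sum_{\substack{1\le i,l<j\\ i+l=j+r(j)-1}}a_if_l.
$$
The sequence $j+r(j)$ is strictly increasing, so each pair $(i,l)$ occurs for at most one $j$. Therefore
$$
\sum_{j=1}^J\rho^jI_j\le\varepsilon AB/\delta\le3\varepsilon A.
$$

Multiply (\ref{rec}) by $\rho^j$ and sum over $1\le j\le J$. The left side is at least $\rho^{-2}A-2m(x_1)$. Using (c) and $\delta\le B$, we get
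$$
(\rho^{-2}-4\varepsilon)A\le\E\tau\,B+2\varepsilon\delta\le(\E\tau+2\varepsilon)B.
$$
We also have
$$
\sum_{j=1}^J\rho^j\oF(x_{j+1})\ge\rho^{-1}(B-f_1)\ge\rho^{-1}(1-2\varepsilon)B.
$$
Consequently, for some $j\in\{1,\ldots,J\}$,
$$
\frac{m(x_j)}{\oF(x_{j+1})}\le
\frac{\rho(\E\tau+2\varepsilon)}{(\rho^{-2}-4\varepsilon)(1-2\varepsilon)}.
$$
The right side tends to $\E\tau$ as $\rho\downarrow1$ and $\varepsilon\downarrow0$. Both $x_j$ and $x_{j+1}-x_j$ are at least $1/\varepsilon$, so Lemma \ref{reduce} applies with $d=1/(2\varepsilon)$.
\end{proof}

\medskip
{\bf 4. Proof of Theorem \ref{main}.}
Fix $\rho$ and $\varepsilon$ as in Lemma \ref{test}, and put $C=\sum_{i\ge0}\rho^{-i/2}$. We choose constants $\theta$, $\delta$, $L$ and $\lambda$, in this order.

Since $\E\tau<\infty$, we can take $\theta\ge1$ so large that
$$
\frac{\rho}{\rho-1}\E\{\tau;\tau>\theta\}\le\frac{\varepsilon^2}{24C^2}.
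$$
Put $\delta=\varepsilon/(8C^2\theta)$. Summing a geometric progression under the expectation, we get
\begin{equation}\label{theta}
\sum_{j\ge1}\rho^j\P\{\tau>\theta\rho^j\}
\le\frac{\rho}{(\rho-1)\theta}\E\{\tau;\tau>\theta\}\le\frac{\varepsilon\delta}3.
\end{equation}
Next take $L$ so large that $Lb(1)\ge1/\varepsilon$ and
\begin{equation}\label{Lchoice}
\sup_{n\ge1}\P\{M_n>Lb(n)\}\le\varepsilon,\qquad
m(Lb(1))+\oF(Lb(1))\le\frac{\varepsilon\delta}3.
\end{equation}
Finally put $\lambda=(\varepsilon\delta/(3C))^2<1$.

Let $p\in(0,\lambda/2)$; its value is chosen at the end. Let $J\ge1$ be the largest integer with $p\rho^J\le\lambda$, so that $p\rho^J>\lambda/2$. For $j\ge0$ define
$$
u_j=\sqrt{p\rho^{-j}},\qquad k_j=\lceil\theta\rho^j\rceil,\qquad
n_j=\min(Q(u_j),k_j),\qquad d_j=Lb(n_j).
$$
The gaps $d_j$ are non-decreasing and define a system of levels with $x_1\ge Lb(1)$. Condition (a) follows from (\ref{Lchoice}).

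To check (b), let $r=r(j)$. Since $b(n)/\sqrt n$ is non-decreasing and $k_i/k_r\le2\rho^{i-r}$,
$$
b(n_j)=\frac{d_j}L<\frac{x_{r+1}}L\le\sum_{i=0}^rb(k_i)\le\sqrt2\,C\,b(k_r).
$$
The same monotonicity then yields $n_j\le2C^2k_r\le8C^2\theta\rho^{r-1}$. Thus $\delta n_j\le\varepsilon\rho^{r-1}$, and (b) follows from (\ref{occ}).

To check (c), note that $\P\{\tau>n_j\}\le u_j+\P\{\tau>\theta\rho^j\}$ and
$$
\sum_{j=1}^J\rho^ju_j=\sum_{j=1}^J\sqrt{p\rho^j}\le C\sqrt\lambda=\frac{\varepsilon\delta}3.
$$
Together with (\ref{theta}) and (\ref{Lchoice}), this gives (c).

It remains to check (d). We have $u_J\ge p$, because $p\rho^J\le1$. Since $Q$ is non-increasing and $u_j/u_{j+1}=\sqrt\rho$,
$$
x_J\le L\sum_{j=0}^{J-1}b(Q(u_j))
\le\frac{2L}{\ln\rho}\int_{u_J}^{u_0}b(Q(u))\frac{du}u\le c\Psi(p),
$$
where $c=2L/\ln\rho$ does not depend on $p$. At the point $x=c\Psi(p)$ we have $\P\{c\zeta>x\}=p$. Hence
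$$
\rho^J\oF(x_J)\ge\frac\lambda2\cdot\frac{\oF(x)}{\P\{c\zeta>x\}}.
$$
By (\ref{H}), we can choose $p\in(0,\lambda/2)$ for which the right side exceeds $\delta$. So (d) holds, and Lemma \ref{test} gives (\ref{L}).\qed

\smallskip
The arguments so far use the additive structure only through the triangle inequality and the independence of increments. Theorem \ref{main} therefore also holds for walks in a separable Banach space, with $M_n=\max_{k\le n}\|S_k\|$ and with $F$ the distribution of $\|\xi\|$.

\begin{proof}[Proof of Corollary \ref{moments}]
We first show that $\E\varphi(\zeta)<\infty$, which is a form of Hardy's inequality. Put $b_i=b(Q(e^{-i}))$. The variable $Q(U)$ is distributed as $\max(\tau,1)$, so $\sum_ie^{-i}\varphi(b_i)<\infty$. There is $q>0$ such that $\varphi(sx)\le C_1s^q\varphi(x)$ for $s\ge1$. We have
$$
\Psi(e^{-j})\le\sum_{i=1}^jb_i\le C_2\max_{1\le i\le j}e^{(j-i)/(2q)}b_i,
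$$
and hence $\varphi(\Psi(e^{-j}))\le C_3\sum_{i\le j}e^{(j-i)/2}\varphi(b_i)$. It follows that
$$
\E\varphi(\zeta)\le\sum_{j\ge1}e^{1-j}\varphi(\Psi(e^{-j}))
\le C_4\sum_{i\ge1}e^{-i}\varphi(b_i)<\infty.
$$
If (\ref{H}) failed, then $\oF(x)=O(\P\{c\zeta>x\})$ for some $c$, and so $\E\varphi(\xi^+)<\infty$. Thus (\ref{H}) holds and Theorem \ref{main} applies.
\end{proof}

\medskip
{\bf 5. Proof of Theorem \ref{sharp}.}
Let $b$ be an exact scale. Since $M_n\le M_{n-1}+\xi_n^+$ and $b(n)\to\infty$, there is $c_0\in(0,1)$ such that
\begin{equation}\label{climb}
\P\{M_{n-1}>c_0b(n)\}\ge c_0\quad\mbox{for all large }n.
\end{equation}
For $\varepsilon\in(0,1)$ put
$$
w_\varepsilon(x)=b\bigl(Q(\varepsilon\oF(x))\bigr).
$$
The stopping rule below prolongs the walk after a large first jump. This mechanism was used for Weibull tails in an example in [\ref{DFK3}].

\begin{Lemma}\label{boost}
Let $F$ be long-tailed, let $G$ be a distribution on $\{1,2,\ldots\}$ with finite mean, and let $\varepsilon\in(0,1)$. There is a stopping time with distribution $G$ such that
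$m(x)\ge(\E\tau+c_0\varepsilon^2/4)\oF(x)$
for every sufficiently large $x$ satisfying
\begin{equation}\label{sens}
\oF(x-c_0w_\varepsilon(x))\ge(1+\varepsilon)\oF(x).
\end{equation}
\end{Lemma}

\begin{proof}
Realise the first increment as $\xi_1=\inf\{y:\oF(y)\le U\}$, with $U$ uniform on $(0,1)$. Then $\xi_1>y$ if and only if $U<\oF(y)$. Toss an independent coin with success probability $\varepsilon/2$. Put $V=\varepsilon U/2$ on success, and $V=\varepsilon/2+(1-\varepsilon/2)U$ otherwise. Then $V$ is uniform, and $\tau=Q(V)$ has distribution $G$. Let ${\mathcal F}_0$ be generated by the coin, and let ${\mathcal F}_n$, $n\ge1$, be generated by the coin, $U$ and $\xi_2,\ldots,\xi_n$. Since $\tau\ge1$ and $\tau$ is ${\mathcal F}_1$-measurable, it is a stopping time.

Let $x$ satisfy (\ref{sens}), and put $n=Q(\varepsilon\oF(x))$. As $F$ is long-tailed, $n\to\infty$ when $x\to\infty$ through such points. So (\ref{climb}) applies for large $x$. Let $D$ be the event that the coin shows success,
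$$
\oF(x)\le U<(1+\varepsilon)\oF(x)\quad\mbox{and}\quad
\max_{1\le k\le n}(S_k-S_1)>c_0b(n).
$$
By independence, $\P\{D\}\ge c_0\varepsilon^2\oF(x)/2$. On $D$ we have $V<\varepsilon\oF(x)$, so that $\tau\ge n$. By (\ref{sens}) we also have $x-c_0b(n)<\xi_1\le x$ on $D$. Hence $D\subset\{M_\tau>x\}$.

Fix $d$. For large $x$ we have $d<\xi_1\le x$ on $D$, so $D$ is disjoint from all the events (\ref{Ak}). Therefore
$$
m(x)\ge e(d)\oF(x+d)+c_0\varepsilon^2\oF(x)/2.
$$
Choose $d$ with $e(d)>\E\tau-c_0\varepsilon^2/4$ and use $\oF(x+d)\sim\oF(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For small $p$ and $x=C\Psi(p)$ we have $\oF(x)=Cp$. For any $\varepsilon\in(0,1)$,
$$
b(Q(2p))\ln(1+\varepsilon)\le\Psi(p)-\Psi((1+\varepsilon)p)\le\varepsilon b(Q(p)).
$$
Since $G$ is unbounded, the left side tends to infinity as $p\to0$. Hence $F$ is long-tailed. Now take $\varepsilon=c_0/C$. Then $w_\varepsilon(x)=b(Q(c_0p))\ge b(Q(p))$, and the right inequality gives
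$$
x-c_0w_\varepsilon(x)\le C\Psi(p)-C\varepsilon b(Q(p))\le C\Psi((1+\varepsilon)p).
$$
Thus (\ref{sens}) holds for all large $x$, and Lemma \ref{boost} yields (\ref{fail}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{weibull}]
If $\tau^\kappa$ is light-tailed, then $Q(u)\le C_1(1+\ln(1/u))^{1/\kappa}$. Since $1+\gamma/\kappa=1/\beta$, we get $\Psi(p)\le C_2(1+\ln(1/p))^{1/\beta}$. So $\zeta^\beta$ is light-tailed, and (\ref{H}) holds whenever $(\xi^+)^\beta$ is heavy-tailed.

For the converse, let $R=-\ln\oF$ be eventually concave, with right derivative $q$. As $F$ is heavy-tailed, $q(x)\to0$ and $F$ is long-tailed. Suppose that $(\xi^+)^\beta$ is light-tailed, so that $R(x)\ge ax^\beta$ for some $a>0$ and all large $x$. With $y=(2R(x)/a)^{1/\beta}\ge x$, concavity gives
$$
2R(x)\le R(y)\le R(x)+q(x)y.
$$
Hence $q(x)\ge a_1R(x)^{-\gamma/\kappa}$ for some $a_1>0$. Let $G$ have the tail $e^{-n^\kappa}$, $n\ge0$. Then $w_\varepsilon(x)\ge R(x)^{\gamma/\kappa}\ge a_1/q(x)$ for every $\varepsilon$. By concavity, $\oF(x-v)\ge\min(2,e^{vq(x)})\oF(x)$ for all $v\ge0$ once $x$ is large. So (\ref{sens}) holds for all large $x$ with $\varepsilon=\min(c_0a_1,1/2)$. Lemma \ref{boost} now gives a stopping time with light-tailed $\tau^\kappa$ that satisfies (\ref{fail}).
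\end{proof}

\medskip
{\bf 6. Proof of Theorem \ref{all}.}
{\it Case} (i). We have $\min(M_\tau,X)\le\sum_{k\le\tau}\min(\xi_k^+,X)$ for any $X>0$. By Wald's identity, for $X>d$,
$$
\int_0^Xm(x)dx\le\E\tau\int_0^X\oF(x)dx
\le\E\tau\Bigl(3d+\int_d^X\oF(x+2d)dx\Bigr).
$$
The last integral tends to infinity with $X$, so the hypothesis of Lemma \ref{reduce} holds.

{\it Case} (ii). We apply Lemma \ref{test} with $x_j=jd$ and $n_j=\infty$, where $d\ge1/\varepsilon$ is large. Here $r(j)=1$. Condition (a) holds for large $d$, since $M_\infty<\infty$ a.s.

The walk is transient. Hence the expected number of its visits to an interval of length $d\ge1$ is at most $C_0d$, uniformly in the position of the interval; see [\ref{Feller}, Section VI.10]. Visits to $(x_i,x_{i+1}]$ before $\tau$ can occur only from the first passage over $x_i$ onwards, and only if $M_\tau>x_i$. By the strong Markov property,
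$$
\nu_\infty(x_i,x_{i+1}]\le C_0d\,m(x_i).
$$
So (b) holds with $\delta=\varepsilon/(C_0d)$. Since $\E M_\tau\le\E\tau\,\E\xi^+<\infty$, we have $m(d)+\oF(d)=o(1/d)$. This gives (c) for large $d$ and every $J$. Finally, $\sum_j\rho^j\oF(jd)=\infty$ because $F$ is heavy-tailed, so (d) holds for some $J$.

{\it Case} (iii). Let $\E\xi=0$, and put $t(x)=x^2/K(x)$, $t(0)=0$. The function $K$ is concave and increasing, with $K(0+)=0$. Hence $t$ is continuous, $t(x)/x$ is non-decreasing and $t(x)/x^2$ is non-increasing. Let $b$ be the inverse of $t$; this is the norming function of Klass [\ref{Klass}]. Then $b(n)/\sqrt n=\sqrt{K(b(n))}$ is non-decreasing.

Fix $x>0$. Let $\phi(y)=y^2$ for $|y|\le x$, and $\phi(y)=2x|y|-x^2$ otherwise. This function is convex, and
\begin{equation}\label{huber}
\tfrac12|z|\min(|z|,x)\le\phi(y+z)-\phi(y)-\phi'(y)z\le4|z|\min(|z|,x).
\end{equation}
The right inequality holds for all $y$, and the left one for $|y|\le x/2$. The right inequality gives $\E\phi(S_n)\le4nK(x)$, so $\P\{M_n>x\}\le4n/t(x)$ by Doob's inequality. In particular, $\P\{M_n>Lb(n)\}\le4/L$ for $L\ge1$, and $b$ is a scale. In case (iii) we have $\E t(\xi^+)=\infty$, while $\E t(b(\tau))=\E\tau<\infty$. Corollary \ref{moments} with $\varphi=t$ gives (\ref{L}).

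{\it The remaining cases.} Either $0<\E\xi<\infty$, and then we put $t(x)=x$, or $\E\xi=0$ and $t$ is as above. In both cases $\E t(\xi^+)<\infty$. We claim that, for some $C_1$ and $y_0>0$,
\begin{equation}\label{reach}
\P\{M_n>y\}\ge1/16\quad\mbox{whenever }y\ge y_0\mbox{ and }n\ge C_1t(y).
\end{equation}
For positive mean this follows from the law of large numbers.

Let the mean be zero. Since $x/K(x)$ is non-decreasing,
$$
\vartheta(x):=\frac{x\,\E\{\xi;\xi>x\}}{K(x)}\le\E\{t(\xi);\xi>x\}\to0.
$$
Take $x$ so large that $\vartheta(x)\le1/96$. Let $\sigma$ be the exit time of the walk from $[-x/2,x/2]$, and let $\sigma'=\min(\sigma,n)$. Then
\begin{equation}\label{over}
S_{\sigma'}\le\frac{3x}2+\sum_{k\le\sigma'}\xi_k{\bf 1}\{\xi_k>x\},
\end{equation}
and the same holds with $\sigma$ in place of $\sigma'$. We have $\phi(y)\le2x|y|$ and $\E|S_{\sigma'}|=2\E S_{\sigma'}^+$. So the left inequality in (\ref{huber}), together with (\ref{over}) and Wald's identity, gives
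$$
\tfrac12K(x)\E\sigma'\le\E\phi(S_{\sigma'})\le6x^2+4\vartheta(x)K(x)\E\sigma'.
$$
Letting $n\to\infty$, we get $\E\sigma\le24t(x)$. Hence $\E S_\sigma=0$. With $\pi=\P\{S_\sigma>x/2\}$, it follows from (\ref{over}) that
$$
\frac x2(1-\pi)\le\E S_\sigma^-=\E S_\sigma^+\le\frac{3x}2\pi+24\vartheta(x)x.
$$
Thus $\pi\ge1/8$, and $\P\{M_n>x/2\}\ge1/8-24t(x)/n$. As $t(x)\le4t(x/2)$, this proves (\ref{reach}).

Choose a positive non-decreasing function $g(y)\to\infty$ with $\E t(\xi^+)g(\xi^+)<\infty$. Let $Y$ be independent of the walk, with distribution proportional to $g(y)F(dy)$ on $(y_0,\infty)$. Then $\tau=\lceil C_1t(Y)\rceil$ has finite mean. By (\ref{reach}), $m(x)\ge\P\{Y>x\}/16$, and $\P\{Y>x\}/\oF(x)\to\infty$.\qed

\smallskip
We now justify the formulation in terms of the ladder height. Its mean is finite if $0<\E\xi<\infty$, and infinite in cases (i) and (ii). Let $\E\xi=0$, and put $K_\pm(x)=\E\xi^\pm\min(\xi^\pm,x)$. Chow [\ref{Chow}] proved that the ascending ladder height has finite mean if and only if $\E\{\xi^2/K_-(\xi);\xi>0\}<\infty$. This condition implies $\E t(\xi^+)<\infty$, since $K_-\le K$. Conversely, let $\E t(\xi^+)<\infty$. As $\xi^+\min(\xi^+,x)/K(x)\le t(\xi^+)$, dominated convergence shows that either $K$ is bounded or $K_+(x)=o(K(x))$. In both cases $K/K_-$ is bounded, and Chow's condition holds.

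\medskip
{\bf 7. Proof of Theorem \ref{equiv}.}
For $s>0$ consider the property
\begin{equation}\label{Ps}
\oF(x-sw_\varepsilon(x))\sim\oF(x)\quad\mbox{for every }\varepsilon\in(0,1).
\end{equation}
It does not depend on $s$. Indeed, assume it for some $s$, and put $x'=x-sw_\varepsilon(x)$. Then $x'\to\infty$, and eventually $\oF(x')\le2\oF(x)$, so that $w_{\varepsilon/2}(x')\ge w_\varepsilon(x)$. Hence
$$
\oF(x-2sw_\varepsilon(x))\le\oF(x'-sw_{\varepsilon/2}(x'))\sim\oF(x')\sim\oF(x),
$$
which is (\ref{Ps}) for $2s$.

Property (\ref{Ps}) is equivalent to (\ref{h}). If (\ref{h}) holds, then eventually $w_\varepsilon(x)\le h(x)$, which gives (\ref{Ps}) with $s=1$. If (\ref{Ps}) holds, take $h(x)=w_{\varepsilon(x)}(x)$, where $\varepsilon(x)\to0$ sufficiently slowly.

Suppose that (\ref{W}) holds for all stopping times with distribution $G$. By Lemma \ref{boost}, for each $\varepsilon$ the inequality (\ref{sens}) fails for all large $x$. Since $w_\varepsilon(x)$ does not decrease when $\varepsilon$ decreases, we obtain (\ref{Ps}) with $s=c_0$, and hence (\ref{h}).

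Conversely, assume (\ref{Ps}) and $n\Gamma(b(n))\to0$. The function $\Gamma$ is non-increasing and tends to zero. Therefore
$$
\eta(s):=\sup_{n\ge1}\bigl(\P\{M_n>sb(n)\}+n\Gamma(sb(n))\bigr)\to0
\quad\mbox{as }s\to\infty.
$$
Fix $\varepsilon$ and $s$. Put $n=Q(\varepsilon\oF(x))$, $d=sb(n)$, $z=x-d$ and $y=x-2d$. By (\ref{Ps}), $\oF(y)\sim\oF(x)$; in particular $y\to\infty$. Let $u(x)=\sup_{0\le v\le x}m(v)/\oF(v)$, which is finite. By Fubini's theorem and (\ref{occ}), the integral in Lemma \ref{basic} is at most
$$
n\int_{(d,\infty)}m(\max(d,z-v))F(dv)\le n\,u(x)\,\Gamma(d)\,\oF(z).
$$
So Lemma \ref{basic} gives
$$
\frac{m(x)}{\oF(x)}\le\varepsilon+(1+o(1))\bigl(\E\tau+\eta(s)u(x)\bigr)
\quad\mbox{as }x\to\infty.
$$
Taking $s$ with $\eta(s)<1/2$, we see that $u$ is bounded. Now let $x\to\infty$, then $s\to\infty$ and $\varepsilon\to0$. This gives $\limsup m(x)/\oF(x)\le\E\tau$. The matching lower bound follows from (\ref{lower}), since $F$ is long-tailed.\qed

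\smallskip
Finally we check the condition on $\Gamma$ in the examples listed after Theorem \ref{equiv}. If $\oF(x/2)=O(\oF(x))$, then $\Gamma(d)=O(\oF(d))$. Moreover, $n\oF(n)\to0$ when the mean is finite, and $n\oF(\sqrt n)\to0$ when the variance is finite. This covers regularly varying tails. If instead $F$ has an eventually non-increasing hazard rate $q$, then $\oF(\max(v,x-v))\le\oF(x)e^{vq(v)}$ for large $v$. Conditioning on the smaller of $\xi_1$ and $\xi_2$, we get, for large $d$,
$$
\Gamma(d)\le2\E\{e^{\xi q(\xi)};\xi>d\}.
$$
This is the quantity in Pitman's sufficient condition for subexponentiality [\ref{Pitman}]. For lognormal and heavy Weibull tails it decays faster than any power of $d$.

\section*{\normalsize References}

\newcounter{bibcoun}
\begin{list}{\arabic{bibcoun}.}{\usecounter{bibcoun}\itemsep=0pt}
\small

\item\label{BU}
Borovkov, A. A. and Utev, S. A., 1993.
Estimates for distributions of sums stopped at a Markov time.
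Theory Probab. Appl. 38, 214--225.

\item\label{BG}
Burkholder, D. L. and Gundy, R. F., 1970.
Extrapolation and interpolation of quasi-linear operators on martingales.
Acta Math. 124, 249--304.

\item\label{Chow}
Chow, Y. S., 1986.
On moments of ladder height variables.
Adv. Appl. Math. 7, 46--54.

\item\label{DFK1}
Denisov, D., Foss, S. and Korshunov, D., 2008.
On lower limits and equivalences for distribution tails of randomly stopped sums.
Bernoulli 14, 391--404.

\item\label{DFK2}
Denisov, D., Foss, S. and Korshunov, D., 2008.
Lower limits for distributions of randomly stopped sums.
Theory Probab. Appl. 52, 690--699.

\item\label{DFK3}
Denisov, D., Foss, S. and Korshunov, D., 2010.
Asymptotics of randomly stopped sums in the presence of heavy tails.
Bernoulli 16, 971--994.

\item\label{Feller}
Feller, W., 1971.
An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed.
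Wiley, New York.

\item\label{FK}
Foss, S. and Korshunov, D., 2007.
Lower limits and equivalences for convolution tails.
Ann. Probab. 35, 366--383.

\item\label{FPZ}
Foss, S., Palmowski, Z. and Zachary, S., 2005.
The probability of exceeding a high boundary on a random time interval for a heavy-tailed random walk.
Ann. Appl. Probab. 15, 1936--1957.

\item\label{FZ}
Foss, S. and Zachary, S., 2003.
The maximum on a random time interval of a random walk with long-tailed increments and negative drift.
Ann. Appl. Probab. 13, 37--53.

\item\label{GM}
Greenwood, P. and Monroe, I., 1977.
Random stopping preserves regular variation of process distributions.
Ann. Probab. 5, 42--51.

\item\label{Klass}
Klass, M. J., 1976.
Toward a universal law of the iterated logarithm. Part I.
Z. Wahrsch. Verw. Gebiete 36, 165--178.

\item\label{Pitman}
Pitman, E. J. G., 1980.
Subexponential distribution functions.
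J. Austral. Math. Soc. Ser. A 29, 337--347.

\item\label{Rudin}
Rudin, W., 1973.
Limits of ratios of tails of measures.
Ann. Probab. 1, 982--994.

\item\label{YWC}
Yu, C., Wang, Y. and Cui, Z., 2010.
Lower limits and upper limits for tails of random sums supported on ${\bf R}$.
Statist. Probab. Lett. 80, 1111--1120.
\end{list}

\end{document}
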